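\documentclass{amsart}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse scattering for long-range steplike potentials]{Inverse scattering theory for Schr\"odinger operators with long-range steplike potentials}
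\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Schr\"odinger operator, inverse scattering theory, long-range potential, steplike potential, KdV equation}
\subjclass[2020]{Primary 34L25, 81U40; Secondary 34L40, 35Q53}

\begin{abstract}
We solve the inverse scattering problem on the line for smooth steplike potentials which approach their limits like $|x|^{-\alpha}$, for every $0<\alpha<2$. This includes Coulomb tails and all slower power tails, and the tails are not assumed to be known. We find necessary and sufficient conditions on the scattering data for each exponent $\alpha$, prove that the data determine the potential, and reconstruct it. As an application, the Korteweg--de Vries equation is integrated by the inverse scattering transform in each of these classes.
\end{abstract}

\maketitle

\section{Introduction}

The central result of one-dimensional inverse scattering theory is a list of conditions which are necessary and sufficient for a set of data to come from a potential of a given class. For decaying potentials such lists go back to Faddeev \cite{Fa}, and they were completed by Marchenko \cite{M} and by Deift and Trubowitz \cite{DT}. Steplike potentials, which have different limits on the two half-axes, were introduced into the theory by Buslaev and Fomin \cite{BF}. Their data were characterized by Cohen and Kappeler \cite{CK} when the second moment is finite, and by Egorova, Gladka, Lange, and Teschl \cite{EGLT} for any positive number of moments and any number of derivatives. For a tail $|x|^{-\alpha}$ all these results require $\alpha>2$.

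Beyond this range the picture is far less complete. In the decaying case even uniqueness fails at $\alpha=2$ \cite{ADM}. There are theories for a prescribed Coulomb or centrifugal tail \cite{CS}, \cite{AHM}, for Miura potentials \cite{FHMP}, and for potentials which are short range on one side and almost arbitrary on the other \cite{GRR}. Square integrable potentials, which reach down to $\alpha>1/2$, can be described by their spectral measures \cite{KS}; an inverse scattering transform for them is the subject of the recent preprint \cite{L2}. For general long-range potentials the direct problem is classical \cite{Do}, \cite{Ho}, \cite{Ya}, and in higher dimensions the tail can be recovered from the scattering matrix \cite{WY}. On the line, however, we know of no characterization of the data for unknown tails of arbitrary power decay. The obstacles are substantial. The Jost solutions have to be modified by phases which depend on the unknown potential, so there are no transformation operators. The eigenvalues may violate the Blaschke condition, the transmission coefficient may violate the Szeg\H{o} condition, and the series in the kernel of the Gelfand--Levitan--Marchenko (GLM) equation may diverge.

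The aim of this paper is to give such a characterization for steplike potentials and for every $0<\alpha<2$ (Theorems~\ref{necess} and~\ref{main}). Besides the usual algebraic relations, the conditions say two things. At the two thresholds, the Wronskian of the Jost solutions and the norming constants are of exponential order at most $2/\alpha-1$ in the inverse momentum. Secondly, Marchenko's condition persists in its original form: the derivative of the Fourier transform of each reflection coefficient lies in the same class as the potential on the corresponding half-axis. Every set of data with these properties belongs to exactly one potential of the class. The step is essential here, because it separates the thresholds: at each of them one of the two Jost solutions stays regular.

The reconstruction treats the thresholds one at a time, each by a uniquely solvable Fredholm equation. The second of these equations is of Gelfand--Levitan type, in the form studied by Rybkin \cite{Ry} as a continuous binary Darboux transformation. The main difficulty is to prove that the resulting potential decays at the right rate, since the equations are very badly conditioned at large distances. We do not estimate their solutions. Instead we insert an analytic weight, depending on $x$, into trace formulas of the kind introduced in \cite{DT}. The guiding fact is that a potential which is reflectionless above a small energy, and has no spectrum far below it, is small together with its derivatives (see \cite{HMR} and the references therein).

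An important use of such characterizations is the Cauchy problem for the Korteweg--de Vries (KdV) equation. Solutions with symbol-like behavior at infinity are studied in \cite{KPST}, and global existence for all smooth data with bounded derivatives was recently obtained in \cite{Wa}. In Section~\ref{seckdv} we show that each of our classes is invariant under the KdV flow and that the scattering transform linearizes the flow on it.

We consider the equation
\beq\label{Sp}
(Lf)(x):=-f''(x)+q(x)f(x)=\la f(x),\qquad x\in\R,
\eeq
with a real potential $q(x)\to c_\pm$ as $x\to\pm\infty$, where $c_-\neq c_+$. After a reflection we may assume $c_-<c_+$. Throughout the paper
\[
0<\alpha<2,\qquad \delta:=\frac{\alpha}{2},\qquad \si:=\frac{2}{\alpha}-1=\frac1\delta-1 .
\]
An estimate with an exponent $a\pm0$ is meant to hold with $a\pm\eta$ for every $\eta>0$, with constants depending on $\eta$. We write $f\lesssim g$ for $f\le Cg$, and $\jb{x}=(1+|x|^2)^{1/2}$.

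\begin{definition}
A function $f\in C^\infty(\R)$ belongs to $\mathcal L^\alpha(\R_\pm)$ if
\[
f^{(n)}(x)=O\big(|x|^{-\delta(n+2)+0}\big),\qquad x\to\pm\infty,\quad n=0,1,\dots
\]
We say that $q\in\mathcal L^\alpha(c_+,c_-)$ if $q$ is real and $q-c_\pm\in\mathcal L^\alpha(\R_\pm)$.
\end{definition}

Thus $q-c_\pm=O(|x|^{-\alpha+0})$, and each derivative gains $|x|^{-\alpha/2}$, as dictated by the scaling of \eqref{Sp}. The class contains all symbols of order $-\alpha$, as well as oscillating tails such as $|x|^{-\alpha}\sin|x|^{1-\delta}$. No sign condition or asymptotic expansion is assumed. The union over $\alpha$ consists of all potentials with $(q-c_\pm)^{(n)}=O(|x|^{-\epsilon(n+1)})$ for some $\epsilon>0$. We do not treat finite smoothness, and our classes do not resolve logarithmic factors in the decay.

We will use the following notation. Put
\[
\Sigma^{(1)}=(c_-,c_+),\qquad \Sigma^{(2)}=(c_+,\infty),\qquad c_0=\tfrac12(c_-+c_+),\qquad k_\pm=\sqrt{\la-c_\pm},
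\]
with $\im k_\pm\ge0$. A function is \emph{of class $\mathcal A_\pm$} if it is analytic in $\C\setminus[c_\pm,\infty)$, real on $(-\infty,c_\pm)$, and continuous up to both sides of the cut except at $c_\pm$. Values on a cut are taken on the upper side; as functions of $k_\pm\in\R$ they are extended by $f(-k_\pm)=\ol{f(k_\pm)}$. For solutions of \eqref{Sp} we set $W(f,g)=fg'-f'g$ and $J(f)=\im(\ol f f')$, so that
\beq\label{Jder}
J(f)'=-\im\la\,|f|^2 .
\eeq
Capital letters denote Cauchy data, for instance $\Phi=(\phi,\phi')^{\top}$.

\section{The direct scattering problem}

In this section $q\in\mathcal L^\alpha(c_+,c_-)$.

\subsection{Properties of the Jost solutions}

The Riccati equation $y'+y^2=q-\la$ has the formal solutions
\beq\label{ric}
\pm\I k_\pm+\sum_{n\ge1}\frac{\chi^\pm_n(x)}{(\pm2\I k_\pm)^n},\qquad \chi_1^\pm=q-c_\pm,\quad \chi^\pm_{n+1}=-(\chi_n^\pm)'-\sum_{j=1}^{n-1}\chi^\pm_j\chi^\pm_{n-j}.
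\eeq
If the odd part of this series in $k_\pm$ is written as $\pm\I p$, then its even part is $-p'/(2p)$. Give $(q-c_\pm)^{(i)}$ the weight $i+2$. Then $\chi_n^\pm$ is a homogeneous polynomial of weight $n+1$, and every homogeneous polynomial of weight $l$ is $O(|x|^{-\delta l+0})$ as $x\to\pm\infty$. In particular, $\chi_n^\pm$ is integrable on $\R_\pm$ for $n>\si$. For every odd $n\le\si$ choose a real primitive $I_n^\pm$ of $\chi_n^\pm$, and put
\beq\label{theta}
\theta_\pm(\la,x)=k_\pm x+\sum_{n\text{ odd},\ n\le\si}\frac{I_n^\pm(x)}{\I(2\I k_\pm)^n}.
\eeq
For $\alpha>1$ the sum is empty, and for $1/2<\alpha\le1$ it is Dollard's correction.

\begin{lemma}\label{jost}
Equation \eqref{Sp} has solutions $\phi_\pm(\la,x)$, with $\Phi_\pm(\cdot,x)$ of class $\mathcal A_\pm$ and smooth in $k_\pm\in\R\setminus\{0\}$, such that
\[
\phi_\pm=\E^{\pm\I\theta_\pm}(1+o(1)),\qquad \phi'_\pm=\pm\I k_\pm\E^{\pm\I\theta_\pm}(1+o(1)),\qquad x\to\pm\infty .
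\]
For fixed $x$ and $\la\to\infty$,
\beq\label{high}
\phi_\pm=\E^{\pm\I k_\pm x}(1+o(1)),\qquad \phi'_\pm=\pm\I k_\pm\E^{\pm\I k_\pm x}(1+o(1)).
\eeq
As $k_\pm\to0$,
\begin{gather}\label{low}
\big|\log|\Phi_\pm(\la,0)|\big|\lesssim|k_\pm|^{-\si-0},\\ \label{lowJ}
\pm J(\phi_\pm)(0)\ge\exp\big(-|k_\pm|^{-\si-0}\big)\quad\text{if }\ 0\le\arg k_\pm\le\pi/4 .
\end{gather}
\end{lemma}

\begin{proof}
We treat $\phi_+$ and drop the index. Fix $\eta\in(0,\delta)$ and a large $N$, and set
\[
p=k+\sum_{n\text{ odd},\ n\le N}\frac{\chi_n}{\I(2\I k)^n},\qquad
\Theta=\theta-\sum_{n\text{ odd},\ \si<n\le N}\frac{\int_x^\infty\chi_n}{\I(2\I k)^n},\qquad u=\Big(\frac kp\Big)^{1/2}\E^{\I\Theta},
\]
so that $\Theta'=p$. We work in the region
\[
Z=\{(x,k):\ x\ge0,\ \im k\ge0,\ |k|\ge C_0\jb{x}^{-\delta+\eta}\}
\]
with $C_0$ large. There $z:=\jb{x}^{-\delta+\eta/2}/|k|\le C_0^{-1}\jb{x}^{-\eta/2}$ is small. Using $|\im k^{-n}|\le n|k|^{-n-1}\im k$ we find
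\beq\label{wkb1}
\begin{gathered}
p=k(1+O(z^2)),\qquad p'/p=O(|k|z^3),\qquad \im p=(1+O(z^2))\im k,\\
\Theta=kx+O(\jb{x}|k|z^2),\qquad \im\Theta=\big(x+O(\jb{x}z^2)\big)\im k .
\end{gathered}
\eeq
The function $u$ solves \eqref{Sp} with $q$ replaced by $q-e$, where $e=q-\la+p^2-p^{1/2}(p^{-1/2})''$. Since $e$ vanishes for the full formal series, homogeneity gives $e=O(|k|^2z^{N+1})$. Hence $\phi=uw$ solves \eqref{Sp} if
\[
w(x)=1+\int_x^\infty\frac{\E^{2\I(\Theta(y)-\Theta(x))}-1}{2\I p(y)}\,e(y)w(y)\,dy .
\]
The exponential is bounded by one because $\im p\ge0$. Given $\ell$, for large $N$ we have $\int_x^\infty|e/p|\lesssim\jb{x}|k|z^{N+1}\lesssim\jb{x}^{-\ell}\jb{k}^{-\ell}$ in $Z$. Iteration therefore yields
\beq\label{wkb2}
\phi=u\,\big(1+O(\jb{x}^{-\ell}\jb{k}^{-\ell})\big),\qquad \frac{\phi'}{\phi}=\I p-\frac{p'}{2p}+O(|k|\jb{x}^{-\ell}\jb{k}^{-\ell})\quad\text{in }Z .
\eeq
The asymptotics in $x$ determine $\phi$, so it does not depend on $\eta$ and $N$. Analyticity and continuity in $k$ follow from the iteration. For real $k\ne0$ each $k$-derivative of the kernel costs a factor $O(\jb{y})$, which is absorbed by increasing $N$; this proves smoothness. Formula \eqref{high} follows from \eqref{wkb1} and \eqref{wkb2}, since the half-axis $x\ge0$ can be replaced by any $x\ge-a$.

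For small $k$ define $X$ by $|k|=C_0\jb{X}^{-\delta+\eta}$. On $[0,X]$ we have $|q-\la|\lesssim g^2$ with $g=\jb{x}^{-\delta+\eta}$. Hence $\mathcal E=g|\phi|^2+|\phi'|^2/g$ satisfies $|\mathcal E'|\lesssim g\mathcal E$. Together with \eqref{wkb2} at $x=X$ this gives $|\log|\Phi(0)||\lesssim X^{1-\delta+\eta}$, which is \eqref{low} because $\eta$ is arbitrary. If $0\le\arg k\le\pi/4$, then $J(\phi)(0)\ge J(\phi)(X)\ge\frac12|k||\phi(X)|^2$ by \eqref{Jder} and \eqref{wkb2}, and \eqref{lowJ} follows.
\end{proof}

\subsection{Analytical properties of the scattering data}

Set $W(\la)=W(\phi_-,\phi_+)$ and $T_\pm=2\I k_\pm/W$. For real $k_\pm\neq0$ we have $W(\phi_\pm,\ol{\phi_\pm})=\mp2\I k_\pm$. The reflection coefficients are defined by the scattering relations
\beq\label{scat}
T_\pm\phi_\mp=\ol{\phi_\pm}+R_\pm\phi_\pm,\qquad \la>c_\pm,\quad\la\ne c_+ .
\eeq
Let $\la_j<c_-$ be the eigenvalues of $L$ below $c_-$; they may accumulate at $c_-$. Put
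\[
\ga_j^\pm=\|\phi_\pm(\la_j,\cdot)\|_{L^2(\R)}^{-2},\qquad \ga_0=\|\phi_+(c_-,\cdot)\|_{L^2(\R)}^{-2}.
\]
Here $\ga_0=0$ unless $c_-$ is itself an eigenvalue, which can happen for long-range potentials. The \emph{scattering data} are
\beq\label{data}
\mathcal S=\{W,\ R_+,\ R_-,\ \ga_j^\pm,\ \ga_0\}.
\eeq
With them we associate two measures, on $(-\infty,c_+)$ and $(-\infty,c_-)$ respectively, and a Cauchy transform:
\begin{gather*}
d\rho_+=\sum_j\ga_j^+d\delta_{\la_j}+\ga_0\,d\delta_{c_-}+\mathbf 1_{\Sigma^{(1)}}\frac{k_-\,d\la}{\pi|W|^2},\qquad d\rho_-=\sum_j\ga_j^-d\delta_{\la_j},\\
M(\la)=\int_{(-\infty,c_0]}\frac{d\rho_+(\xi)}{\xi-\la},
\end{gather*}
where $\delta_{\la}$ is the unit mass at $\la$.

The data depend on the constants of integration in \eqref{theta}. Changing these multiplies $\phi_\pm$ by $g_\pm=\exp(\I h_\pm(1/k_\pm))$, where $h_\pm$ is an arbitrary real odd polynomial of degree at most $\si$. The data then change by
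\beq\label{gauge}
W\mapsto g_+g_-W,\qquad R_\pm\mapsto g_\pm^{-2}R_\pm,\qquad d\rho_\pm\mapsto g_\pm^{-2}d\rho_\pm .
\eeq
All statements below hold for every choice of the constants.

\begin{lemma}\label{prop}
The scattering data have the following properties.
\begin{enumerate}[\bf I.]
\item
\begin{enumerate}[\bf(a)]
\item $R_-=-\ol W/W$ on $\Sigma^{(1)}$.
\item On $\Sigma^{(2)}$ the functions $R_\pm$ are continuous, $1-|R_\pm|^2=4k_+k_-|W|^{-2}$, and $R_+W=\ol{R_-W}$.
\item $R_\pm=O(\la^{-\infty})$ as $\la\to+\infty$.
\end{enumerate}
\item
\begin{enumerate}[\bf(a)]
\item $W$ is analytic in $\C\setminus[c_-,\infty)$, real on $(-\infty,c_-)$, and continuous up to the cut except at $c_\pm$. It is smooth and nonzero on $\Sigma^{(1)}\cup\Sigma^{(2)}$, and $W=2\I k_-(1+o(1))$ as $\la\to\infty$. Its zeros are the real points $\la_j$, and they are simple.
\item As $\la\to c_\pm$ one has $\log|W|\lesssim|k_\pm|^{-\si-0}$. The same bound holds for $-\log|W|$ provided $\re\la\ge c_-$.
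\end{enumerate}
\item $\ga_j^\pm>0$, $\ga_0\ge0$, $\ga_j^+\ga_j^-=\big(\frac{dW}{d\la}(\la_j)\big)^{-2}$, and for small $\kappa>0$
\[
\rho_\pm\big((-\infty,c_\pm-\kappa^2)\big)\le\exp\big(\kappa^{-\si-0}\big).
\]
\end{enumerate}
Moreover, for every $x$,
\begin{align}\label{locm}
&Y:=\Phi_-/W+M\Phi_+\ \text{ extends analytically to a neighborhood of }(-\infty,c_0),\\ \label{locp}
&\Phi_+/W\ \text{ is bounded near }c_+ .
\end{align}
\end{lemma}

\begin{proof}
Let $\im\la\ge0$. By \eqref{Jder} we have $\pm J(\phi_\pm)\ge0$, so the identity
\[
|W|^2-|W(\ol{\phi_-},\phi_+)|^2=-4J(\phi_-)J(\phi_+)
\]
gives $|W(\ol{\phi_-},\phi_+)|\le|W|$. Expanding $\Phi_+$ in terms of $\Phi_-$ and $\ol{\Phi_-}$ we obtain
\beq\label{Wlow}
|J(\phi_-)|\,|\Phi_+|\le|W|\,|\Phi_-| .
\eeq
Hence $W\ne0$ for nonreal $\la$ and on $\Sigma^{(1)}\cup\Sigma^{(2)}$. Near $c_+$ the quantities $\Phi_-$ and $J(\phi_-)$ are continuous and nonzero, which gives \eqref{locp}. Near $c_-$ the vector $\Phi_+$ is analytic and nonzero. Thus {\bf II.\ (b)} follows from \eqref{low}, \eqref{lowJ}, \eqref{Wlow}, and $|W|\le|\Phi_+||\Phi_-|$.

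Properties {\bf I.\ (a), (b)} are the usual Wronskian identities. At a zero $\la_j$ of $W$ we have $\phi_+=\mu\phi_-$, both solutions decay exponentially, and $\frac{dW}{d\la}=\int_\R\phi_-\phi_+dx$. This completes {\bf II.\ (a)} and gives the formula for $\ga_j^+\ga_j^-$. With $y_\pm=\phi_\pm'/\phi_\pm$ we have, at any point $x$,
\beq\label{Rform}
R_\pm=-\frac{\ol{\phi_\pm}}{\phi_\pm}\cdot\frac{\ol{y_\pm}-y_\mp}{y_\pm-y_\mp}.
\eeq
By \eqref{wkb2}, both $\ol{y_+}$ and $y_-$ are asymptotic to the unique formal solution of the Riccati equation with leading term $-\I\sqrt\la$. This proves {\bf I.\ (c)}.

The diagonal of the Green function is
\beq\label{green}
G(\la,x)=-\frac{\phi_+(\la,x)\phi_-(\la,x)}{W(\la)}=\int_\R\frac{d\mu_x(\xi)}{\xi-\la},
\eeq
where $\mu_x$ is the diagonal of the spectral measure of $L$. On $\Sigma^{(1)}$ the relation \eqref{scat} gives $\im G=k_-\phi_+^2/|W|^2$, and the atoms of $\mu_x$ are the squares of the normalized eigenfunctions. Hence
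\beq\label{mu}
d\mu_x=\phi_\pm^2(\cdot,x)\,d\rho_\pm\quad\text{on }(-\infty,c_\pm).
\eeq
Integrating over $0\le x\le1$ shows $\int|\Phi_\pm(\xi,0)|^2d\rho_\pm(\xi)<\infty$, and {\bf III} follows from \eqref{low}.

Finally, near a point $\la_0<c_0$ choose an analytic solution $y$ with $W(y,\phi_+)=1$. Then $\phi_-/W=y-\tilde M\phi_+$ for some function $\tilde M(\la)$, and $G=\tilde M\phi_+^2-y\phi_+$. By \eqref{mu}, $G-M\phi_+^2$ is analytic near $\la_0$. Taking $x$ with $\phi_+(\la_0,x)\ne0$ we see that $\tilde M-M$ is analytic there, which is \eqref{locm}.
\end{proof}

\subsection{The Marchenko condition}

By {\bf I} the functions
\[
F_\pm(x)=\frac1{2\pi}\int_\R R_\pm\E^{\pm\I k_\pm x}dk_\pm
\]
are real and smooth, and all their derivatives are bounded and square integrable.

\begin{lemma}\label{lemIV}
The scattering data have the property
\begin{enumerate}[\bf I.]
\addtocounter{enumi}{3}
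\item $F_\pm'\in\mathcal L^\alpha(\R_\pm)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $F_+$ and drop the index. For large $x$ put $X=x/6$ and $\eps=C_0\jb{X}^{-\delta+\eta}$. For $k$ in the truncated sector $|k|\ge\eps$, $0\le\arg k\le\pi/4$, define
\[
R_X(k)=-\E^{-2\I\Theta}\Big(1-\frac{2\I p}{\I p-p'/(2p)-y_-}\Big),
\]
where all functions are evaluated at $X$. Since $\im y_-\le0$, the denominator has modulus at least $|k|/2$. Thus $R_X$ is analytic in the sector, and $|R_X|\lesssim\E^{3X\im k}$ by \eqref{wkb1}. By \eqref{wkb2} and \eqref{Rform}, $R-R_X=O(x^{-\ell}\jb{k}^{-\ell})$ for almost all $k\ge\eps$. Using also {\bf I.\ (c)} we get, for $\ell$ large,
\[
F^{(n)}(x)=\frac1\pi\re\int_\eps^\infty\frac{(\I k)^nR_X(k)\E^{\I kx}}{(1-\I kx^{-\ell})^{n+2}}\,dk+O(\eps^{n+1}).
\]
We move the contour to the ray $\eps+\E^{\I\pi/4}\R_+$, on which $|R_X\E^{\I kx}|\lesssim\E^{-x\im k/2}$. The integral is then $O(\eps^n/x)=O(\eps^{n+1})$. Hence $F^{(n)}=O(x^{-\delta(n+1)+0})$.
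\end{proof}

\begin{remark}\label{mult}
Let $h(k_\pm)$ be smooth with polynomially bounded derivatives. If $R_\pm$ is bounded and satisfies {\bf I.\ (c)} and {\bf IV}, then so does $hR_\pm$. Indeed, the new $F^{(n)}$ is the convolution of $(1-\pa_x^2)^NF_\pm^{(n)}$ with the Fourier transform of $h/(1+k_\pm^2)^N$, and the latter decays like any prescribed power if $N$ is large. If $h$ vanishes near $0$, we can apply this to $h/k_\pm^m$ for every $m$. In that case all derivatives of the new $F$ decay faster than any power as $x\to\pm\infty$.
\end{remark}

Let us collect what has been proved.

\begin{theorem}[necessary conditions]\label{necess}
The scattering data \eqref{data} of a potential $q\in\mathcal L^\alpha(c_+,c_-)$ satisfy conditions {\bf I--III} of Lemma~\ref{prop} and condition {\bf IV} of Lemma~\ref{lemIV}.
\end{theorem}

\section{The inverse scattering problem}

From now on $\mathcal S$ is any set \eqref{data} satisfying {\bf I--IV}. We first look for solutions with the right analytic structure in $\la$, without prescribing their behavior in $x$.

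\begin{definition}
A \emph{realization} of $\mathcal S$ consists of a real potential $q\in C^\infty(\R)$ and solutions $\phi_\pm$ of \eqref{Sp} such that, for every $x$,
\begin{enumerate}[(a)]
\item $\Phi_\pm(\cdot,x)$ is of class $\mathcal A_\pm$;
\item $W(\phi_-,\phi_+)=W$, and $T_-\phi_+=\ol{\phi_-}+R_-\phi_-$ on $\Sigma^{(1)}\cup\Sigma^{(2)}$;
\item \eqref{locm} and \eqref{locp} hold;
\item \eqref{high} holds.
\end{enumerate}
\end{definition}

By the previous section, a potential from $\mathcal L^\alpha(c_+,c_-)$ and its Jost solutions realize their own scattering data. For any realization, the second relation in \eqref{scat} follows from the first and {\bf I.\ (b)}, and taking Wronskians gives $W(\phi_\pm,\ol{\phi_\pm})=\mp2\I k_\pm$ on the cuts. Moreover,
\beq\label{conseq}
\det(Y,\Phi_+)=1,\qquad \Phi_-=W\,(Y-M\Phi_+),\qquad \Phi_-(\la_j)=\ga_j^+\tfrac{dW}{d\la}(\la_j)\,\Phi_+(\la_j).
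\eeq
In particular, $\Phi_\pm\neq0$ for $\la\neq c_\pm$.

\subsection{Uniqueness and a priori estimates}

\begin{lemma}\label{uniq}
If $(q,\phi_\pm)$ and $(\tilde q,\tilde\phi_\pm)$ satisfy (a)--(c), then the matrix $P=(\tilde\Phi_-,\tilde\Phi_+)(\Phi_-,\Phi_+)^{-1}$ is an entire function of $\la$. If both also satisfy (d), they coincide.
\end{lemma}

\begin{proof}
The matrix $P$ is analytic off the real axis. Near $(-\infty,c_0)$ it equals $(\tilde Y,\tilde\Phi_+)(Y,\Phi_+)^{-1}$ and is analytic. On $\Sigma^{(1)}\cup\Sigma^{(2)}$ it maps $\Phi_-$ to $\tilde\Phi_-$ and, by (b), $\ol{\Phi_-}$ to $\ol{\tilde\Phi_-}$. So it is real there and has no jump. Near $c_+$ it equals $(\tilde\Phi_-,\tilde\Phi_+/W)(\Phi_-,\Phi_+/W)^{-1}$ and is bounded. Hence $P$ is entire. Under (d),
\[
P_{11}=\frac{\tilde\phi_-\phi_+'-\tilde\phi_+\phi_-'}{W}\to1,\qquad P_{12}=\frac{\tilde\phi_+\phi_--\tilde\phi_-\phi_+}{W}\to0
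\]
as $\la\to\infty$. Liouville's theorem gives $\tilde\phi_\pm=\phi_\pm$, and so $\tilde q=q$.
\end{proof}

\begin{remark}
This argument needs no rate of decay. Let $q$ be absolutely continuous with $q'\in L^1(\R)$ and limits $c_-<c_+$. Replace \eqref{theta} by $\int_0^xp_\pm^*(y)dy$, where $p_\pm^*(y)$ is the Taylor polynomial of degree $\lfloor|y|\rfloor$ of $p_\pm=\sqrt{k_\pm^2-(q(y)-c_\pm)}$ in powers of $q(y)-c_\pm$. Then $p_\pm-p_\pm^*$ and $p_\pm'/p_\pm$ are integrable near $\pm\infty$. The substitution $\phi=a+b$, $\phi'=\pm\I p_\pm(a-b)$ and iteration give Jost solutions with (a) and (d), as in \cite{Ya}. The proof of (b) and (c) in Lemma~\ref{prop} is unchanged. Hence the scattering data determine $q$ in this class as well.
\end{remark}

For a realization define $G$ by the first equality in \eqref{green}, and put $A_\pm=-2\I k_\pm G$. By \eqref{scat},
\beq\label{Acut}
A_\pm=|\phi_\pm|^2+R_\pm\phi_\pm^2,\qquad \la>c_\pm,\quad \la\neq c_+ .
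\eeq

\begin{lemma}\label{apriori}
Let $(q,\phi_\pm)$ be a realization of data satisfying {\bf I--III}.
\begin{enumerate}[(i)]
\item The potential $q$ is bounded by a constant depending only on $c_\pm$, $|R_+|$, and $\inf\supp\rho_+$. The $\phi_\pm$ are the Weyl solutions of $L$. The spectral projection onto a compact set $\Delta\subset(-\infty,c_\pm)$ has the kernel $\int_\Delta\phi_\pm(\xi,x)\phi_\pm(\xi,y)d\rho_\pm(\xi)$.
\item As $\la\to\I\infty$,
\beq\label{Aexp}
A_\pm(\la,x)\sim1+\sum_{j\ge1}a_j^\pm(x)\,k_\pm^{-2j},\qquad a_1^\pm=\tfrac12(q-c_\pm).
\eeq
For $j\ge2$ the coefficient $a_j^\pm$ is homogeneous of weight $2j$. It is a nonzero multiple of $q^{(2j-2)}$ plus terms with derivatives of order at most $2j-4$.
\item For every $\si'>\si$, $\pm x\ge0$, and $\im k_\pm>0$,
\beq\label{decayphi}
|\phi_\pm(\la,x)|\le C\jb{k_\pm}^2\exp\Big(C(\im k_\pm)^{-\si'}-\tfrac12|x|\im k_\pm\Big).
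\eeq
\item With $\Gamma_r=[r,2r]\cup\{r\E^{\I\vartheta}:0\le\vartheta\le\pi/4\}$ we have, for small $r$,
\beq\label{arcs}
\int_{\Gamma_r}|\Phi_\pm(\la,0)|^2|dk_\pm|\le\exp(r^{-\si-0}).
\eeq
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in\R^2$ consider $g=-(v\cdot\Phi_+)(v\cdot\Phi_-)/W$ in $\im\la>0$. On $\Sigma^{(1)}\cup\Sigma^{(2)}$ we have
\[
g=\frac{\I}{2k_-}\big(|v\cdot\Phi_-|^2+R_-(v\cdot\Phi_-)^2\big),
\]
so $\im g\ge0$ there. Near $(-\infty,c_0)$, by \eqref{locm}, $g$ differs from the Cauchy transform of the positive measure $(v\cdot\Phi_+)^2d\rho_+$ by a real analytic function. It is bounded near $c_+$ and is $O(|\la|^{1/2})$ at infinity. By the Phragm\'en--Lindel\"of principle, $\im g\ge0$.

In particular $\im G>0$, so $m_\pm=\pm\phi_\pm'/\phi_\pm$ are finite and $G=-(m_++m_-)^{-1}$. The determinant of the nonnegative quadratic form $v\mapsto\im g$ equals $\im m_+\im m_-/|m_++m_-|^2$. Hence $\im m_\pm\ge0$ for all $x$, and \eqref{Jder} shows $\phi_\pm\in L^2(\R_\pm)$. A function lying in the Weyl disk of an interval on which $q$ is smooth has the asymptotic expansion \eqref{ric} in nonreal directions \cite{CG}. So $A_\pm$ is asymptotic to the formal series $k_\pm/p$, which gives (ii).

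To bound $q$ we use the exponential representation, as in \cite{GS}. The function $\log A_+$ tends to zero at infinity, and its imaginary part is bounded by $\pi$. Below $\supp\rho_+$ this imaginary part vanishes, since there $G$ is real, increasing, and tends to $0$ at $-\infty$. On $\Sigma^{(2)}$ it is at most $\frac\pi2|R_+|$ in modulus by \eqref{Acut}. Thus $\log A_+$ is the Cauchy transform of its integrable imaginary part, and \eqref{Aexp} yields
\[
q(x)-c_+=-\frac2\pi\int_\R\im\log A_+(\xi,x)\,d\xi .
\]
So $q$ is bounded, $L$ is limit point at both ends, and $-\phi_-(\la,x)\phi_+(\la,y)/W$, $x\le y$, is its Green function. The formula for the spectral projections follows from \eqref{scat}, \eqref{conseq}, and Stone's formula. This proves (i).

Near $c_+$ we have $|\Phi_+|\lesssim|W|$, and near $c_-$ we have $|\Phi_-|\lesssim|W|(1+|M|)$. For $r/2\le k_-\le4r$ the density of $\rho_+$ is at most $E=\exp(r^{-\si-0})$ by {\bf II.\ (b)}. The rest of the measure contributes $O(r^{-2})$ to $M$ on $\Gamma_r$. The Cauchy transform of the bounded density is controlled in $L^2$ on the segment by M.~Riesz's theorem, and it is $O(E\log(Cr^2/\im\la))$ on the arc. This proves (iv).

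For (iii) take the sign $+$; the other sign is the same. Since $|M|\lesssim|\im\la|^{-1}$, in both cases $|\Phi(\la,0)|\lesssim\jb{k}\exp(C|k|^{-\si'})(1+|\im\la|^{-1})$. By \eqref{Jder}, $\|\phi\|^2_{L^2(\R_+)}\le|\Phi(\la,0)|^2/|\im\la|$. As $q$ is bounded, we get
\[
\sup_{x\ge0}|\phi(\la,x)|\lesssim\jb{k}^2\exp(C|k|^{-\si'})(1+|\im\la|^{-2}).
\]
Averaging the subharmonic function $\log|\phi|$ over the circle of radius $\frac12\im k$ about $k$ removes the last factor and gives $|\phi|\lesssim\jb{k}^2\exp(C(\im k)^{-\si'})$. For fixed $x$ the function $\phi\,\E^{-\I kx}(k+\I)^{-2}$ is bounded in $\im k\ge h>0$. The maximum principle in this half-plane gives $|\phi|\lesssim\jb{k}^2\exp(Ch^{-\si'}-x(\im k-h))$. It remains to take $h=\frac12\im k$.
\end{proof}

\subsection{Reconstruction of the potential}

We first remove the singularity at the lower threshold from the data. In the next two lemmas $k=k_-$ and $b=\sqrt{c_+-c_-}$.

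\begin{lemma}\label{factor}
There are $r>0$ with $c_-+r^2<c_0$ and a factorization $W=BW^0$ into functions which are analytic in $\im k>0$ and real for imaginary $k$, with the following properties. The factor $B$ extends analytically to a neighborhood of $\{k\in\R:|k|>r\}\cup\{\infty\}$, satisfies $|B|=1$ on this set, and $B(\infty)=1$. The factor $W^0$ has no zeros, and it extends continuously to a smooth nonvanishing function on $(-b,b)$.
\end{lemma}

\begin{proof}
Choose $r<r'<\sqrt{c_0-c_-}$ such that $W\neq0$ for $r\le|k|\le r'$. Let $B_1$ be the finite Blaschke product over the zeros with $|k|>r'$, normalized by $B_1(\infty)=1$. On the half-annulus $W/B_1=\pm\E^{u}$, with $u$ real for imaginary $k$. Let $u_1$ be the Schwarz integral of an even function in $C_c^\infty(\R)$ which equals $\log|W|$ for $r\le|k|\le r'$. Then $u-u_1$ is imaginary on the real axis and real on the imaginary axis. By reflection it extends to the full annulus, where its Laurent series contains only odd powers, with imaginary coefficients. Let $v_+$ and $v_-$ be the parts of this series with positive and negative powers. Set
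\[
W^0=\pm\E^{u_1+v_+}\ \text{ for }|k|<r',\qquad W^0=\frac{W}{B_1\E^{v_-}}\ \text{ for }|k|>r .
\]
The two definitions agree on the overlap, and $B=B_1\E^{v_-}$ for $|k|>r$.
\end{proof}

Put $R^0=-\ol{W^0}/W^0$ for $|k|<b$ and $R^0=B^2R_-$ for $|k|>r$; the formulas agree by {\bf I.\ (a)}. The data $\mathcal S^0$ consisting of $W^0$, $R_+$, $R^0$, with no eigenvalues and $\ga_0=0$, satisfy {\bf I--III}. We mark all quantities belonging to them by a superscript $0$. Note that $\rho_+^0=\rho_+$ on $(c_-+r^2,c_+)$.

\begin{lemma}\label{step1}
The data $\mathcal S^0$ have a realization $(q^0,\phi_\pm^0)$.
\end{lemma}

\begin{proof}
The function $R^0$ is smooth on $(-b,b)$. By Remark~\ref{mult}, $F^0_-$ and its derivatives decay faster than any power at $-\infty$. Consider the GLM equation
\beq\label{GLM}
K(x,y)+F_-^0(x+y)+\int_{-\infty}^xK(x,s)F_-^0(s+y)\,ds=0,\qquad y<x .
\eeq
Its integral operator $\mathcal F$ is compact on $L^2(-\infty,x)$, and $\langle(1+\mathcal F)f,f\rangle\ge\frac1{2\pi}\int(1-|R^0|)|\hat f|^2dk$. The right side is positive for $f\ne0$, because $|R^0|<1$ for $|k|>b$ and $\hat f$ vanishes on no interval. So \eqref{GLM} has a unique solution. It is real and smooth, and it decays rapidly with its derivatives as $y\to-\infty$. Put $q^0=c_-+2\frac{d}{dx}K(x,x)$. As usual \cite[Sect.~3.3]{M}, $K_{xx}-K_{yy}-(q^0-c_-)K$ solves the homogeneous equation and vanishes. Hence
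\[
\phi_-^0=\E^{-\I kx}+\int_{-\infty}^xK(x,y)\E^{-\I ky}dy
\]
solves \eqref{Sp} with the potential $q^0$.

For real $k$ put $\psi=\ol{\phi^0_-}+R^0\phi_-^0$. By \eqref{GLM},
\[
\psi=\E^{\I kx}+\int_x^\infty Q(x,y)\E^{\I ky}dy,\qquad Q(x,y)=F^0_-(x+y)+\int_{-\infty}^xK(x,s)F_-^0(s+y)ds,
\]
and all derivatives of $Q$ are square integrable in $y$. So $k(\E^{-\I kx}\psi-1)$ and $\E^{-\I kx}\psi'-\I k$ are Hardy functions up to constants. Being bounded on $\R$, they are bounded in $\im k>0$, and they are continuous up to $\R\setminus\{\pm b\}$. The differential equation and the identity $W(\phi_-^0,\psi)=2\I k$ extend from real $k$ to $\im k>0$.

Set $\phi_+^0=W^0\psi/(2\I k)$. Then (b), (d), and \eqref{locp} hold. Since $R^0(0)=-1$, the vector $\Psi/k$ is bounded near $k=0$. Since $R^0=-\ol{W^0}/W^0$ on $(-b,b)$, the function $\phi_+^0$ is real there. By reflection it is analytic in $\la\in\C\setminus[c_+,\infty)$, which gives (a). Finally, $\Phi_-^0/W^0+M^0\Phi_+^0$ is continuous up to $(-\infty,c_0)$, and it is real there by (b). This proves \eqref{locm}.
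\end{proof}

Now we restore the lower part of the spectrum. The finite signed measure $\nu=\rho_+-\rho_+^0$ is supported in a compact interval $\Delta\subset(-\infty,c_-+r^2]$. For $\la,\xi\in\Delta$ put
\[
D(x;\la,\xi)=\int_x^\infty\phi_+^0(\la,y)\phi_+^0(\xi,y)\,dy=\frac{W(\phi_+^0(\la),\phi_+^0(\xi))(x)}{\xi-\la};
\]
the integral converges uniformly by \eqref{decayphi}.

\begin{lemma}\label{step2}
For every $x$ the equation
\beq\label{GL}
w(\la,x)+\int_\Delta D(x;\la,\xi)w(\xi,x)\,d\nu(\xi)=\phi_+^0(\la,x),\qquad\la\in\Delta,
\eeq
has a unique solution in $C(\Delta)$. The function
\beq\label{recon}
q=q^0+2\beta',\qquad\beta(x)=\int_\Delta w(\xi,x)\phi_+^0(\xi,x)\,d\nu(\xi),
\eeq
is the potential of a realization of $\mathcal S$.
\end{lemma}

\begin{proof}
Let $w$ solve the homogeneous equation. Put $f(y)=\int_\Delta\phi_+^0(\xi,y)w(\xi)d\nu(\xi)$ for $y>x$ and $f(y)=0$ for $y<x$. Then $\int f\phi_+^0(\xi,\cdot)\,dy=-w(\xi)$. If $\Pi$ is the spectral projection of $L^0$ onto $\Delta$, Lemma~\ref{apriori} gives
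\[
\|f\|^2=-\int_\Delta|w|^2d\nu\le\int_\Delta|w|^2d\rho_+^0=\|\Pi f\|^2 .
\]
Hence $f=\Pi f=-\int_\Delta\phi_+^0w\,d\rho_+^0$. All the functions $(L^0)^nf$ vanish on $(-\infty,x)$, so $\int_\Delta\xi^n\phi_+^0(\xi,y)w(\xi)d\rho_+^0=0$ for $y<x$ and all $n$. It follows that $w=0$ almost everywhere with respect to $\rho_+^0$. So $f=0$, and then $w=0$. By the Fredholm alternative \eqref{GL} is uniquely solvable, and $w$ is real and smooth in $x$.

For a solution $y$ of $L^0y=\la y$ with $\la\notin\Delta$ define
\[
\mathcal Ty=y-\int_\Delta\Omega(\xi)w(\xi,x)\,d\nu(\xi),\qquad\Omega(\xi)=\frac{W(y,\phi_+^0(\xi))}{\xi-\la}.
\]
For $y=\phi_+^0(\la)$ this formula extends analytically to $\la\in\Delta$, where $\Omega=D$ and $\mathcal Ty=w$. Since $\Omega'=-y\phi_+^0(\xi)$, differentiation gives
\begin{gather}\label{Tder}
(\mathcal Ty)'=y'+\beta y-\int_\Delta\Omega\,w'\,d\nu,\\ \nonumber
(L-\la)\mathcal Ty=-\int_\Delta\Omega(\xi)\,(L-\xi)w(\xi,\cdot)\,d\nu(\xi).
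\end{gather}
Taking $y=\phi_+^0(\la)$ with $\la\in\Delta$, we see that $(L-\la)w$ solves the homogeneous equation and so vanishes. Hence $(L-\la)\mathcal Ty=0$ for every $y$. By \eqref{Tder}, $\mathcal T$ acts on Cauchy data as a matrix which is analytic in $\C\setminus\Delta$ and real for real $\la$. Its determinant is independent of $x$. It equals one, because the matrix tends to the identity as $x\to+\infty$ by \eqref{decayphi}. Set
\[
\phi_+=\mathcal T\phi_+^0,\qquad\phi_-=B\,\mathcal T\phi_-^0 .
\]
Then $\Phi_+$ is of class $\mathcal A_+$ and $W(\phi_-,\phi_+)=W$, and \eqref{high} and \eqref{locp} are inherited from $\phi^0_\pm$.

To prove \eqref{locm}, write $\phi_-^0/W^0=y^0-M^0\phi_+^0$, where $y^0$ is analytic near $(-\infty,c_0)$ and $W(y^0,\phi_+^0)=1$. The function $W(y^0(\la),\phi_+^0(\xi))\,\Phi_+(\xi)$ is analytic in both variables and equals $\Phi_+(\la)$ at $\xi=\la$. Therefore, up to terms analytic near $(-\infty,c_0)$,
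\[
\frac{\phi_-}{W}=\mathcal Ty^0-M^0\phi_+\equiv-\Big(\int_\Delta\frac{d\nu(\xi)}{\xi-\la}+M^0\Big)\phi_+=-M\phi_+,
\]
and the same holds for the derivatives. This is \eqref{locm}.

Thus $\Phi_-=W(Y-M\Phi_+)$. The poles of $M$ at the $\la_j$ are cancelled by the zeros of $W$. On $(c_-,c_0)$ the function $M$ has continuous boundary values with $\im M=k_-/|W|^2$. So $\Phi_-$ is analytic on $(-\infty,c_-)$ and continuous up to $(c_-,c_0)$, and on that interval
\[
\ol{\phi_-}+R_-\phi_-=\ol W\,(M-\ol M)\,\phi_+=T_-\phi_+ .
\]
For $\la>c_-+r^2$, continuity and the scattering relation follow from those for $\phi^0_-$, because there $\mathcal T$ is real, $|B|=1$, and $R^0=B^2R_-$. This completes (a) and (b).
\end{proof}

\subsection{Decay of the potential}

The following lemma is the core of the paper.

\begin{lemma}\label{decay}
The potential of a realization of $\mathcal S$ belongs to $\mathcal L^\alpha(c_+,c_-)$.
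\end{lemma}

\begin{proof}
We consider $x\to+\infty$, drop the index $+$, and shift the energy so that $c_+=0$. The proof uses only {\bf I.\ (c)}, {\bf III}, {\bf IV}, \eqref{Acut}, Lemma~\ref{apriori}, and the local boundedness of $A$ near the open cut. It therefore applies equally at $-\infty$.

Fix $j\ge1$ and $\eta\in(0,\delta)$. Choose $\si'>\si$ with $(\delta-\eta/2)(1+\si')<1$, and an integer $m>\max\{2/\eta,\si',j+2\}$. For large $x$ put
\[
\eps=x^{-\delta+\eta},\qquad\eps_0=x^{-\delta+\eta/2},\qquad\omega(k)=\exp\big(-(\eps/k)^{2m}\big).
\]
We will use two consequences of these choices:
\beq\label{scales}
\begin{aligned}
&|k|^{-\si'}=o(x|k|)\ \text{ and }\ x|k|\ge x^{1-\delta}&&\text{for }|k|\ge\eps_0,\\
&x+|k|^{-\si'}=o\big((\eps/|k|)^{2m}\big)&&\text{for }|k|\le\eps_0,
\end{aligned}
\eeq
uniformly as $x\to\infty$. The second one holds since $(\eps/|k|)^{2m}\ge x^2(\eps_0/|k|)^{2m}$ and $\eps_0^{-\si'}\le x$.

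\emph{Step 1: a local spectral bound.} Suppose that
\beq\label{hyp}
q(x)=O(x^{-2\ga}),\qquad0\le\ga\le\delta-\eta,
\eeq
and put $s=x^{-\ga}\ge\eps$. By Lemma~\ref{apriori} this is true for $\ga=0$. Let $r\ge s$, and let $f$ be a unit vector in the spectral subspace of $[-r^2,r^2]$. On $[x,x+1/r]$ the $L^2$ norm of $f''=qf-Lf$ is $O(r^2)$, so $|f(x)|^2\lesssim r$. Taking the supremum over $f$ gives $\mu_x([-r^2,r^2])\lesssim r$. By dyadic summation in \eqref{green},
\beq\label{Gbound}
\int_\R\frac{d\mu_x(\xi)}{1+|\xi|}\lesssim1,\qquad|G(\la,x)|\lesssim\frac{s+|\la|^{1/2}}{|\im\la|},\qquad|A(\eps^2z,x)|\lesssim\frac s\eps\cdot\frac{1+|z|}{|\im z|}.
\eeq

\emph{Step 2: the energies above $\eps^2$.} We claim that
\beq\label{claim}
\int_0^\infty k^{2j-1}\omega R\,\phi^2\,dk=O(x^{-\infty}).
\eeq
The difficulty is that we have no pointwise bound on $\phi$ for real $k$. Put
\[
\mathcal N=\int_0^\infty\frac{\omega|\phi|^2}{1+k^2}\,dk,
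\]
which is finite by \eqref{arcs} and \eqref{high}. Let $f(k)$ be either $k^{2j-1}$ or $(1+k^2)^{-1}$. Take a smooth $\zeta$ with $\zeta=0$ on $(-\infty,\frac14]$ and $\zeta=1$ on $[\frac12,\infty)$, and split
\[
R=R_1+R_2,\qquad R_1(k)=\int_\R\zeta(y/x)F(y)\E^{-\I ky}dy .
\]
By {\bf IV} and integration by parts, $|R_1(k)|\lesssim|k|^{-n}x^{1-\delta n+0}$ for every large $n$. Hence $R_1=O(x^{-\infty}\jb{k}^{-\infty})$ for $k\ge\eps_0$. For $k\le\eps_0$ we use $|\phi(\la,x)|\le\E^{Cx}|\Phi(\la,0)|$, \eqref{arcs}, and \eqref{scales}. Altogether
\[
\int_0^\infty f\omega R_1\phi^2\,dk=O(x^{-\infty})(1+\mathcal N).
\]
The function $R_2$ is the Fourier transform of a function supported in $y\le x/2$, and $k^nR_2$ is bounded on $\R$ uniformly in $x$. Therefore $R_2$ is analytic in $\im k>0$ and
\[
|R_2(k)|\lesssim|k|^{-n}\E^{x\im k/2}
\]
for every large $n$. In the sector $0\le\arg k\le\pi/(8m)$ we have $|\omega|\le\exp(-\frac12(\eps/|k|)^{2m})$. So the integral of $f\omega R_2\phi^2$ can be moved to the ray $\arg k=\pi/(8m)$; small arcs are controlled by \eqref{arcs} and large ones by \eqref{high}. On the ray, \eqref{decayphi} bounds the integrand by
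\[
C|k|^{-n}\jb{k}^C\exp\Big(C|k|^{-\si'}-cx|k|-\tfrac12(\eps/|k|)^{2m}\Big),\qquad c>0 .
\]
By \eqref{scales} its integral is $O(x^{-\infty})$. We have shown that
\beq\label{pre}
\int_0^\infty f\omega R\,\phi^2\,dk=O(x^{-\infty})(1+\mathcal N).
\eeq
Now $|\phi|^2=\re A-\re(R\phi^2)$ by \eqref{Acut}, and $\re A\,dk=\pi\,d\mu_x$ for $k>0$. Taking $f=(1+k^2)^{-1}$ in \eqref{pre} and using \eqref{Gbound}, we get $\mathcal N\le C+O(x^{-\infty})(1+\mathcal N)$. So $\mathcal N\lesssim1$, and \eqref{pre} with $f=k^{2j-1}$ is \eqref{claim}.

\emph{Step 3: the trace formula.} By \eqref{Gbound} the boundary value $\tau=\frac1\pi\im A(\xi+\I0,x)$ exists as a distribution in $\xi$. Its support is bounded from below, and
\[
\tau=\tfrac1\pi\im(R\phi^2)\ \text{ for }\xi>0,\qquad\tau=2|\xi|^{1/2}\phi^2\,d\rho\ \text{ for }\xi<0 .
\]
In particular $\tau$ decays rapidly at $+\infty$. The difference between $A$ and the Cauchy transform of $\tau$ is entire, is polynomially bounded, and tends to $1$ along the imaginary axis. So it equals $1$, and comparison with \eqref{Aexp} gives
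\[
a_j(x)=-\langle\tau,\xi^{j-1}\rangle .
\]
We use a smooth partition $1=\omega_+(z)+\omega_-(z)+\omega_0(z)$ with $z=\xi/\eps^2$. Here $\omega_+(z)=\exp(-z^{-m})$ for $z>0$ and $\omega_+=0$ otherwise, while $\omega_-=1$ for $z\le-2$ and $\omega_-=0$ for $z\ge-1$.

The term with $\omega_+$ is $O(x^{-\infty})$ by \eqref{claim}. The term with $\omega_-$ is $O(\exp(C\eps^{-\si'}-x\eps))=O(x^{-\infty})$ by {\bf III}, \eqref{decayphi}, and \eqref{scales}. For the last term put $f(z)=z^{j-1}\omega_0(z)$ and $H(z)=A(\eps^2z,x)$. The functions $f$, $f'$, $f''$ are $O(\jb{z}^{-3})$ and do not depend on $x$, and
\[
\int_\R f(z)H(z+\I0)\,dz=\int_\R(f+\I f')(z)H(z+\I)\,dz-\int_0^1\!\!\int_\R yf''(z)H(z+\I y)\,dz\,dy .
\]
By \eqref{Gbound} this is $O(s/\eps)$. Undoing the scaling we conclude that \eqref{hyp} implies
\beq\label{aj}
a_j(x)=O(s\,\eps^{2j-1})=O\big(x^{-\ga-(2j-1)(\delta-\eta)}\big).
\eeq

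\emph{Step 4: iteration.} For $j=1$, \eqref{aj} says that \eqref{hyp} holds with $\ga$ replaced by $\frac12(\ga+\delta-\eta)$. Starting from $\ga=0$ we reach every $\ga<\delta-\eta$. As $\eta$ is arbitrary, $q=O(x^{-2\delta+0})$, and then \eqref{aj} gives $a_j=O(x^{-2j\delta+0})$ for all $j$. Suppose $q^{(n)}=O(x^{-\delta(n+2)+0})$ is known for $n\le2j-4$. By Lemma~\ref{apriori}~(ii) it follows for $n=2j-2$. Interpolation on the intervals $[x,x+x^\delta]$ then gives it for $n=2j-3$. This completes the induction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $c_-<c_+$ and $0<\alpha<2$. Conditions {\bf I--IV} are necessary and sufficient for a set \eqref{data} to be the scattering data of a potential $q\in\mathcal L^\alpha(c_+,c_-)$. The potential and the constants of integration in \eqref{theta} are uniquely determined by the data, and $q$ is recovered from \eqref{GLM}, \eqref{GL}, and \eqref{recon}.

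Consequently, the scattering map is a bijection from $\mathcal L^\alpha(c_+,c_-)$ onto the set of data satisfying {\bf I--IV}, taken modulo \eqref{gauge}.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{necess}, and uniqueness follows from Lemma~\ref{uniq}. Given $\mathcal S$, Lemmas~\ref{step2} and~\ref{decay} provide a realization $(q,\phi_\pm)$ with $q\in\mathcal L^\alpha(c_+,c_-)$. It remains to show that the $\phi_\pm$ are Jost solutions of $q$.

Let $\hat\phi_\pm$ be the Jost solutions for some choice of the constants, and let $\hat W$ be their Wronskian. Both pairs are Weyl solutions, so $\phi_\pm=g_\pm\hat\phi_\pm$. Here $g_\pm$ is of class $\mathcal A_\pm$, has no zeros, and tends to $1$ at infinity. On the cut $|g_\pm|=1$, since $W(\phi_\pm,\ol{\phi_\pm})=\mp2\I k_\pm$ for both pairs. By reflection, $g_\pm=\exp(\I h_\pm(1/k_\pm))$ with real, odd, entire functions $h_\pm$.

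We have $g_+g_-=W/\hat W$, and $g_\mp$ is continuous and nonzero at $c_\pm$. So {\bf II.\ (b)} gives
\beq\label{gbound}
\big|\log|g_\pm|\big|\lesssim|k_\pm|^{-\si-0},\qquad k_\pm\to0,
\eeq
in all directions for $g_+$, and for $\re\la\ge c_-$ for $g_-$. In the sector $\pi/8\le\arg k_-\le7\pi/8$ the corresponding upper bound for $\log|g_-|$ follows from \eqref{decayphi} and \eqref{low}. Harnack's inequality on dyadic parts of this sector then gives \eqref{gbound} for $g_-$ in the remaining directions. Hence $h_\pm$ are polynomials of degree at most $\si$. After a change of the constants in \eqref{theta} we have $\hat\phi_\pm=\phi_\pm$. Then $q$ has the prescribed $W$ and $R_\pm$ by (b), and the prescribed $\rho_\pm$ by Lemma~\ref{apriori}~(i) and \eqref{mu}.
\end{proof}

\begin{remark}
The assumption $c_-\neq c_+$ cannot be dropped. Let $c_\pm=0$, and take $0\neq R\in C_c^\infty(\R\setminus\{0\})$ with $R(-k)=\ol{R(k)}$ and $|R|<1$. By the classical theory, $R$ and $\E^{\I/k}R$ are the right reflection coefficients of two different Schwartz potentials without bound states. For $\alpha\le1$ their data are related by \eqref{gauge}.
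\end{remark}

\section{The Korteweg--de Vries equation}\label{seckdv}

Conditions {\bf I--IV} are well adapted to the equation
\beq\label{kdv}
q_t=6qq_x-q_{xxx}.
\eeq
Put $\Lambda_\pm=(4\la+2c_\pm)k_\pm$, and note that $\Lambda_+-\Lambda_-=O(\la^{-1/2})$ as $\la\to\infty$. Given $\mathcal S$, define $\mathcal S(t)$ by
\beq\label{evol}
W(t)=\E^{\I(\Lambda_--\Lambda_+)t}W,\qquad R_\pm(t)=\E^{\pm2\I\Lambda_\pm t}R_\pm,\qquad d\rho_\pm(t)=\E^{\pm2\I\Lambda_\pm t}d\rho_\pm .
\eeq

\begin{theorem}
Let $q_0\in\mathcal L^\alpha(c_+,c_-)$ have the scattering data $\mathcal S$. For every $t\in\R$ the set $\mathcal S(t)$ satisfies {\bf I--IV}. The corresponding potentials $q(\cdot,t)\in\mathcal L^\alpha(c_+,c_-)$ form a smooth solution of \eqref{kdv} with $q(\cdot,0)=q_0$, and this solution is bounded on $\R^2$.
\end{theorem}

\begin{proof}
The factors in \eqref{evol} are bounded above and below on bounded sets, so {\bf I--III} are checked directly. Condition {\bf IV} follows from Remark~\ref{mult}. Theorem~\ref{main} then defines $q(\cdot,t)$, and the bound in Lemma~\ref{apriori}~(i) does not depend on $t$.

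In the reconstruction we can use the same factor $B$ for all $t$. Then $R^0(t)=\E^{-2\I\Lambda_-t}R^0$ and $d\nu(t)=\E^{2\I\Lambda_+t}d\nu$. By Remark~\ref{mult}, all $x$- and $t$-derivatives of $F_-^0$ decay rapidly at $-\infty$, locally uniformly in $t$. Hence the solutions of \eqref{GLM} and \eqref{GL} are smooth in $(x,t)$, and so are $q$ and, for large $\la$, the $\phi_\pm$. Differentiating the formulas in Lemmas~\ref{step1} and~\ref{step2} gives $\pa_t\phi_\pm=O(\la^{-1/2})\phi_\pm$ as $\la\to\infty$.

The solutions $\E^{\pm\I\Lambda_\pm t}\phi_\pm$ satisfy (a)--(c) with the data at time zero. For \eqref{locm} this uses that $M(t)-\E^{2\I\Lambda_+t}M(0)$ is analytic near $(-\infty,c_0)$. Let $\Xi(t)$ be the matrix of their Cauchy data, so that $\det\Xi=W(0)$. By Lemma~\ref{uniq}, $\Xi(t)\Xi(0)^{-1}$ is entire in $\la$, and by Cauchy's formula it is smooth in $t$ for all $\la$. So $V=\Xi_t\Xi^{-1}$ is entire and has trace zero. For large $\la$,
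\[
V_{12}=\big(\I(\Lambda_++\Lambda_-)+O(\la^{-1/2})\big)\frac{\phi_+\phi_-}{W(t)}=\big(4\la+2c_++O(\la^{-1})\big)A_+ .
\]
Liouville's theorem and \eqref{Aexp} give $V_{12}=4\la+2q$. The compatibility of $\Xi_t=V\Xi$ with \eqref{Sp} reads
\[
q_t=-\tfrac12\pa_x^3V_{12}+2(q-\la)\pa_xV_{12}+q_xV_{12},
\]
which is \eqref{kdv}.
\end{proof}

Bounded weak-$*$ continuous solutions of \eqref{kdv} are determined by their initial values \cite{CKV}. So the solution constructed here is the only bounded classical one.

\end{document}
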